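# Widom's Law for the Interface Tension of the 3-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical law of the interface tension $\sigma$ of the 3D Ising model by rigorous methods. We prove that $\sigma$ is at most a constant times the power $2/3$ of the singular bulk free energy. This is one half of Widom's relation, with the expected sharp exponent, and it yields $\sigma\le C(\beta-\beta_c)$. Assuming only hyperscaling of the bulk free energy, we also prove the other half. Then $\sigma\xi_+^2$, with $\xi_+$ the high-temperature correlation length, stays between two positive constants, and the combination defining the universal ratio $R_-$ stays away from zero.

## 1 Introduction

The interface tension is expected to vanish as $\sigma\sim\sigma_0t^\mu$, where $t$ measures the distance from the critical point. Widom's relation [1] predicts $\mu=2\nu=\frac23(2-\alpha)\approx1.26$. Hasenbusch and Pinn [2] took this law for granted. They measured $\sigma_0=1.55(5)$ and $R_-=\lim\sigma\xi_{\rm 2nd}^2=0.1040(8)$. Later simulations refined such numbers; for example, [3] gives $R_+=0.387(2)$ for the ratio formed with the high-temperature correlation length. To our knowledge the law itself has not been proved.

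The classical rigorous bounds involve the spontaneous magnetization $m$. They are $\sigma\le2\beta m^2$ [4] and $d\sigma/d\beta\ge2m^2$ [5]. Even with the true exponent of $m$, they only give $0.65\le\mu\le1.66$. Power bounds on the critical magnetization in three dimensions are very recent [6, 7]. The critical isotherm of [7] and the GHS inequality give $m\lesssim t^{1/4}$, hence $\sigma\lesssim t^{1/2}$.

Let $U(\beta)$ be the nearest-neighbour correlation in the plus state. For $t>0$ put

$$\Delta(t)=U(\beta_c+t)-U(\beta_c-t),\qquad f_s(t)=t\,\Delta(t),\qquad \ell(t)=f_s(t)^{-1/3}.$$

By convexity, the second difference of the bulk free energy at $\beta_c$, with step $t$, lies between constant multiples of $f_s(t/2)$ and $f_s(t)$. Thus $f_s$ is the singular free energy, of order $t^{2-\alpha}$ if $\alpha>0$. Let $\xi_+(t)$ be the exponential correlation length along an axis at $\beta_c-t$.

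**Theorem 1.** For small $t>0$,
$$\sigma(\beta_c+t)\le C f_s(t)^{2/3}\le C't .$$
If the exponent $\eta$ exists, then $\sigma(\beta_c+t)\le t^{2/(2-\eta)-o(1)}$.

**Theorem 2.** Assume bulk hyperscaling, in the form
$$\limsup_{t\downarrow0}\ f_s(t)\,\xi_+(t)^3<\infty. \tag{H}$$
Then there are $c,C>0$ such that, for small $t>0$,
$$c\le\sigma(\beta_c+t)\,\xi_+(t)^2\le C,\qquad \sigma(\beta_c+t)\ge c\,f_s(t)^{2/3}.$$
Moreover $\liminf_{\beta\downarrow\beta_c}\sigma(\beta)\,\xi_{\rm 2nd}(\beta)^2>0$.

Hypothesis (H) does not involve interfaces. It is expected to hold because $\alpha\approx0.11>0$, but we do not prove it. Neither theorem assumes that critical exponents exist, apart from the statement about $\eta$.

As in [2, 5], we obtain $\sigma$ by integrating the interface energy over $\beta$. We go beyond the earlier bounds in three ways:

- We compare the interface with one in a critical slab, at a cost given by $f_s$.
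- We apply the inequality behind [5] to spins at distance of order $\ell$, rather than to neighbours.
- We show that changing the temperature of a block by order $t$ affects the interface as much as deleting the block.

The idea of a critical window goes back to Kesten, and for FK models to Duminil-Copin and Manolescu [8]. The comparison of local perturbations follows the spirit of [9]. Our critical input comes from Li, Mei and Xia [7]. It rests on a bubble bound of Huang, also obtained by Chang, Liu, Ma and Xu [10]. We know the preprints [10] only through [7], and our auxiliary estimates in Sections 3 and 4 may overlap with them.

Section 2 fixes the setting and lists the results we quote. Section 3 derives two correlation inequalities, and Section 4 controls interfaces on scales below $\ell$. Theorem 1 is proved in Section 5. Section 6 bounds the interface energy from below, and Section 7 completes the proof of Theorem 2.

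## 2 Interfaces in the Ising Model

The spins $s_x=\pm1$ on $\mathbb Z^3$ have weight $\exp(\beta\sum_e s_e)$, where $s_e=s_xs_y$ for an edge $e=xy$. Let $|x|$ be the maximum norm and $\Lambda_n=\{|x|\le n\}$. Let $E_n$ be the set of edges meeting $\Lambda_n$. Translates are written $\Lambda_n(x)$ and $E_n(x)$, and integer parts are suppressed.

We write $G_\beta(x)=\langle s_0s_x\rangle^+_\beta$ and $g(n)=G_{\beta_c}(n\mathbf e_1)$. The magnetization at the centre of $\Lambda_n$ with plus boundary condition is $\pi_\beta(n)$. For a finite zero-field ferromagnet, $G(x,y)$ denotes its two-point function. The symbols $\lesssim$ and $\asymp$ hide constants independent of $t$ and of all scales.

### 2.1 Definition of the Interface Free Energy

A *pinned system* is given by disjoint sets $a,b\subset\mathbb Z^3$ whose union has finite complement. Edges with both ends pinned are dropped. Let $Z^{+\pm}$ be the partition function with spin $+$ on $a$ and $\pm$ on $b$. Put

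$$F=\ln\frac{Z^{++}}{Z^{+-}},\qquad \delta(Y)=\langle Y\rangle^{++}-\langle Y\rangle^{+-},\qquad \delta(\mathcal E)=\sum_{e\in\mathcal E}\delta(s_e).$$

By Griffiths' inequalities $\delta(s_e)\ge0$. The interface energy $F'=dF/d\beta$ is the sum of $\delta(s_e)$ over all edges.

Let $\phi$ be the FK measure with $p=1-e^{-2\beta}$ and $a\cup b$ wired. Let $D$ be the event that no open path joins $a$ to $b$. The Edwards–Sokal coupling gives

$$e^{-F}=\phi(D),\qquad \phi(\omega_e)-\phi(\omega_e\mid D)=\tfrac p2\,\delta(s_e). \tag{1}$$

We use three pinned systems.

- **Cylinder.** The unpinned sites are $[-L,L]^2\times[-H,H-1]$. The set $a$ is the part of the exterior with $x_3\ge0$, and $b$ is the rest. The standard definition of the tension [11] is $\sigma=\lim_L\lim_H F/(2L+1)^2$.
- **Annulus.** Here $a=\Lambda_r$ and $b=\mathbb Z^3\setminus\Lambda_R$, and we write $F_\beta(r,R)$. If the couplings in the annulus are at most $\beta$, it has an open crossing with probability at most $1-e^{-F_\beta(r,R)}$, whatever the states of the other edges.
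- **Origin.** Here $a=\mathbb Z^3\setminus\Lambda_M$ and $b=\{0\}$.

### 2.2 Results Taken from the Literature

We use freely the Griffiths, FKG, GHS and Messager–Miracle-Solé (MMS) inequalities, Lebowitz's four-point inequality, and comparison of boundary conditions.

The function $U$ is continuous [12]. Griffiths' inequality gives $\Delta(t)\gtrsim t$. Since $\Delta$ increases, $\ell(Mt)\le M^{-1/3}\ell(t)$ for $M\ge1$.

**Critical estimates.** For all integers $1\le r\le R$,

$$\sum_{x\in\Lambda_R}G_{\beta_c}(x)^2\lesssim R^3g(R)^2,\qquad (r/R)^{3/2}\lesssim \frac{g(R)}{g(r)}\lesssim \frac rR, \tag{2}$$

$$\pi_{\beta_c}(R)\asymp\sqrt{g(R)},\qquad \mu^+_{\Lambda_{4R}}(A)\lesssim\mu_c(A)\quad\text{for every spin event $A$ in }\Lambda_R. \tag{3}$$

Here $\mu_c$ is the critical Gibbs measure and $\mu^+_{\Lambda_{4R}}$ is the critical plus measure in a box. The first bound in (2) is the bubble bound of [10], stated as (UB) in [7]. The second follows from it, MMS and the sliding-scale infrared bound [13, Theorem 5.6]. Line (3) is [7, Propositions 1.3 and 3.1]. By (2) and MMS, $\sum_{\Lambda_R}G_{\beta_c}\asymp R^3g(R)$.

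**The Ding–Song–Sun inequality** [14, Corollary 1.3]. In a finite ferromagnet with arbitrary real fields, ${\rm Cov}(s_x,s_y)$ is at most the zero-field value $G(x,y)$. In particular,

$$\langle s_xs_y\rangle^+_\Lambda\le\langle s_xs_y\rangle^{\rm free}_\Lambda+\langle s_x\rangle^+_\Lambda\langle s_y\rangle^+_\Lambda. \tag{4}$$

If $G^o$ is the two-point function after a set of sites is contracted to one vertex $o$, it also gives

$$G^o(x,y)\le G(x,y)+G^o(x,o)\,G^o(o,y). \tag{5}$$

**Lebowitz's inequality** [15]. In a pinned system put $q(x)=\langle s_x\rangle^{+-}/\langle s_x\rangle^{++}$. Then

$$\delta(s_xs_y)\ge\langle s_x\rangle^{++}\langle s_y\rangle^{++}|q(x)-q(y)|\ge m^2|q(x)-q(y)|. \tag{6}$$

**Random currents.** Take two independent currents with sources $\{u,v\}$ and $\emptyset$. In their sum, $x$ is connected to $u$ with probability $G(u,x)G(x,v)/G(u,v)$. Both $x$ and $y$ are connected to $u$ with probability at most
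$$\big[G(u,x)G(x,y)G(y,v)+G(u,y)G(y,x)G(x,v)\big]/G(u,v).$$
This is [13, Proposition A.3], whose proof applies to any finite graph. By Cauchy–Schwarz, for any weights $w\ge0$,

$$G(u,v)\ge\frac{\big(\sum_xw_x\,G(u,x)G(x,v)\big)^2}{2\sum_{x,y}w_xw_y\,G(u,x)G(x,y)G(y,v)}. \tag{7}$$

### 2.3 How to Bound $F$

Consider a pinned system at $\beta=\beta_c+\tau$ and a set $\mathcal E$ of edges. Let $F_{\mathcal E}$ be the interface free energy after the couplings on $\mathcal E$ are lowered to $\beta_c$. Then

$$F\le2F_{\mathcal E}+\tau\sum_{e\in\mathcal E}\big(\langle s_e\rangle^{++}-U(\beta_c-\tau)\big). \tag{8}$$

To see this, index the partition functions by the coupling on $\mathcal E$. Cauchy–Schwarz and $Z^{+-}\le Z^{++}$ give
$$(Z^{+-}_{\beta_c})^2\le Z^{+-}_{\beta_c+\tau}Z^{++}_{\beta_c-\tau}.$$
So $F-2F_{\mathcal E}$ is at most the second difference of $\ln Z^{++}$. By convexity this is at most $\tau$ times the difference of $\sum_{\mathcal E}\langle s_e\rangle^{++}$ between the couplings $\beta_c+\tau$ and $\beta_c-\tau$. Griffiths' inequality now gives (8).

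## 3 The Correlation Inequalities

For a vertex set $S$ and a function $k\ge0$, define
$$\|k\|_S^2=\max_h\,(2h\cdot k-h\cdot Gh)=\sup_{h\ne0}\frac{(h\cdot k)^2}{h\cdot Gh},$$
where $h\ge0$ is supported on $S$. This functional is subadditive. If $G\ge\gamma$ on $S\times S$, then $\|k\|_S\le\gamma^{-1/2}\max_Sk$.

The first lemma is a linearized form of the surface estimate of [7, Section 4], where the bias on a separating layer is cancelled by a field.

**Lemma 3.** If $S$ separates $u,v\notin S$ in a finite ferromagnet, then
$$G(u,v)\le2\,\|G(u,\cdot)\|_S\,\|G(v,\cdot)\|_S .$$

*Proof.* Write the weight as $\exp(\frac12s\cdot Js)$. By [14], ${\rm Cov}(s_x,s_y)$ is maximal at zero field. Its Hessian there is the Ursell function $u_4(x,y,\cdot,\cdot)$, which is therefore negative semidefinite. We have
$$\partial G/\partial J_{xy}=GI_{xy}G+u_4(x,y,\cdot,\cdot),$$
with $I_{xy}$ the adjacency matrix of the pair. Hence the quadratic form $G^{-1}+J$ is nondecreasing in every coupling.

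Put $y_u=\|G(v,\cdot)\|_S$, $y_v=\|G(u,\cdot)\|_S$ and $j=y_u1_u+y_v1_v$. If $y_uy_v=0$, then $G(u,v)=0$. Otherwise let $h$ be the maximizer for $\|Gj\|_S^2$, and put $w=G(j-h)$. Optimality gives $w\le0$ on $S$ and $h\cdot w=0$. Therefore
$$Q:=w\cdot G^{-1}w=j\cdot w=j\cdot Gj-\|Gj\|_S^2 .$$

Delete all edges between $P=\{w>0\}$ and its complement, and let $G'$ be the new two-point function. On the deleted edges $w_xw_y\le0$. With $j_P=j1_P$, the monotonicity above gives
$$Q\ge w\cdot G'^{-1}w\ge2j_P\cdot w-j_P\cdot G'j_P\ge2Q-y_u^2-y_v^2 .$$
The last step uses that $P$ avoids $S$, so $u$ and $v$ are not connected inside $P$.

Thus $Q\le y_u^2+y_v^2$. This says $2y_uy_vG(u,v)\le\|Gj\|_S^2$, and the right side is at most $4y_u^2y_v^2$. ∎

**Lemma 4.** Suppose a finite ferromagnet contains $\Lambda_{2\rho}$, whose sites have only nearest-neighbour couplings. Suppose $g(\rho)\lesssim G(x,y)\lesssim g(|x-y|)$ on $\Lambda_{2\rho}$. Then, for vertices $u,v$ outside $\Lambda_{2\rho}$,
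$$\max_{\Lambda_\rho}G(u,\cdot)\ \max_{\Lambda_\rho}G(v,\cdot)\lesssim g(\rho)\,G(u,v).$$

*Proof.* We first prove a Harnack inequality for $k=G(u,\cdot)$. Fix $y\in\Lambda_\rho$; we may assume $k(y)>0$. Let $\gamma\asymp g(\rho)$ be the lower bound on $G$.

For $S\subset\Lambda_{2\rho}$, let $h$ be the maximizer for $\|k\|_S^2$. Then $Gh=k$ on the support of $h$, and $h\cdot k=\|k\|_S^2$. Apply (7) to the pair $u,y$ with $w_x=h_x/G(x,y)$. This gives
$$\|k\|_S^2\le2\gamma^{-1}k(y)\max_Sk .$$

Put $M(r)=\max_{\Lambda_r}k/k(y)$. For $x\in\Lambda_r$ and $r+d\le2\rho$, apply Lemma 3 to $u,x$ with $S=\{z:|z-x|=d\}$. Since $\|G(x,\cdot)\|_S\lesssim g(d)\gamma^{-1/2}$, (2) yields
$$M(r)\lesssim(\rho/d)^{3/2}M(r+d)^{1/2}.$$
Iterate from $r=\rho$ with $d=\lfloor2^{-i}\rho\rfloor$, for $1\le i\le\log_2\rho$. Griffiths' inequality gives $M(2\rho)\le1/\gamma\lesssim\rho^{3/2}$. Hence
$$\ln M(\rho)\lesssim\sum_i i2^{-i}+\rho^{-1}\ln\rho\lesssim1 .$$

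So $G(u,\cdot)$ is constant on $\Lambda_\rho$ up to a bounded factor, and so is $G(v,\cdot)$. Now use (7) with $w=1_{\Lambda_\rho}$. ∎

## 4 Interface Free Energies in the Critical Window

### 4.1 The Critical Point

**Proposition 5.** As $K\to\infty$, $F_{\beta_c}(r,Kr)\to0$ uniformly in $r\ge1$.

*Proof.* Let $\hat\mu$ be $\mu_c$ conditioned on plus spins in $\Lambda_r$, and put $M(x)=\hat\mu(s_x)$. By (3), FKG and Bayes' formula, $\hat\mu\lesssim\mu_c$ on events outside $\Lambda_{4r}$.

The MMS inequalities apply to $\hat\mu$, because each reflection involved maps the far part of $\Lambda_r$ into $\Lambda_r$. They give
$$M(\|x\|_1\mathbf e_1)\le M(x)\le M(|x|\mathbf e_1).$$

For $i\le I$, let $\rho_i=30\cdot2^ir$, and let $\bar s_i$ be the average spin on $\Lambda_{\rho_i/3}\setminus\Lambda_{4r}$. For $i\le j$ we have $\mu_c(\bar s_i\bar s_j)\lesssim g(\rho_j)$. By (2), the variable $Y=\sum_i\bar s_i/\sqrt{g(\rho_i)}$ therefore satisfies $\mu_c(Y^2)\lesssim I$. Hence
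$$\sum_{i\le I}\frac{M(\rho_i\mathbf e_1)}{\sqrt{g(\rho_i)}}\le\hat\mu(Y)\lesssim\sqrt I .$$
So for some $\rho=\rho_i$ we have $M\lesssim\sqrt{g(\rho)/I}$ on $S=\{|x|=\rho\}$.

Take $K\ge60\cdot4^I$, and contract the two pinned sets of the annulus to vertices $a$ and $b$. By GHS, the magnetization is subadditive in nonnegative fields. Thus, for $x\in S$,
$$G(a,x),\ G(b,x)\le\langle s_x\rangle^{++}\le M(x)+\pi_{\beta_c}(Kr/2)\lesssim\sqrt{g(\rho)/I}.$$
Also $G\ge g(6\rho)$ on $S\times S$. Lemma 3 gives $G(a,b)\lesssim1/I$. Finally, $F=2\,{\rm artanh}\,G(a,b)$. ∎

We record a standard consequence of such bounds.

**Lemma 6.** Suppose $F_\beta(r,R)\le\frac12$ and the couplings are at most $\beta$. Let $Y\ge0$ be an increasing function of the FK edges inside $\Lambda_r$. Its expectations under any two boundary conditions outside $\Lambda_R$ differ by a factor of at most $2$.

*Proof.* Given the edges inside $\Lambda_r$, the annulus has no crossing with probability at least $\frac12$. On that event, explore the cluster of the exterior. The remaining edges are dominated by the free measure. ∎

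### 4.2 Scales below $\ell$

**Proposition 7.** There are constants $K_0$ and $\varepsilon>0$ such that, for small $t$, $\beta\le\beta_c+\varepsilon t$ and $1\le n\le\ell(t)$:

- (a) $F_\beta(n,K_0n)\le\frac12$;
- (b) $\langle s_e\rangle^+_{\Lambda_n,\beta}\le U(\beta_c+t)+C/(tn^3)$ for an edge $e$ at the origin;
- (c) $\pi_\beta(n)\lesssim\sqrt{g(n)}$.

*Proof.* Choose $K_0\ge10$ with $F_{\beta_c}(2n,K_0n/2)\le\frac18$ for all $n$. By monotonicity, let $\beta=\beta_c+\tau$ with $0\le\tau\le\varepsilon t\le t/2$. We prove (a) and (b) together, by induction on $n$.

Bound (b) is trivial for $n<2K_0+2$. Otherwise put $r=\lfloor n/(2K_0+2)\rfloor$, and let $\mathcal E$ be the set of edges inside $\Lambda_r$. Up to a factor independent of the boundary condition, $\langle\exp(\frac t2\sum_{\mathcal E}s_e)\rangle$ is the FK expectation of an increasing function. We work in $\Lambda_{K_0r}$ and use Jensen's inequality, Lemma 6 with (a) at scale $r$, and convexity:
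$$\tfrac t2\sum_{\mathcal E}\langle s_e\rangle^+\le\ln2+\ln\big\langle e^{\frac t2\sum_{\mathcal E}s_e}\big\rangle^{\rm free}\le\ln2+\tfrac t2|\mathcal E|\,U(\beta_c+t).$$
Some edge of $\mathcal E$ is no larger than the average. Move it to the origin by a lattice symmetry. The image of $\Lambda_{K_0r}$ lies in $\Lambda_n$, so (b) follows from Griffiths' inequality.

For (a), apply (8) to the annulus $(n,K_0n)$, with $\mathcal E$ the edges of the annulus $(2n,K_0n/2)$. Bound (b) applies to each of these edges. Hence
$$F_\beta(n,K_0n)\le\tfrac14+C\varepsilon\big(n^3f_s(t)+1\big)\le\tfrac12$$
if $\varepsilon$ is small.

For (c), halve $\varepsilon$. Work in $\Lambda_{2n}$ with plus boundary condition, and index by the coupling on $E_n$. Let $\bar s$ be the average spin on $\Lambda_{n/2}$. Cauchy–Schwarz gives
$$\pi_\beta(3n)^2\le\langle\bar s\rangle_\beta^2\le\langle\bar s^2\rangle_{\beta_c}\,Z_{\beta_c}Z_{\beta_c+2\tau}/Z_\beta^2 .$$
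The ratio of partition functions is bounded, by convexity and (b). Pinning the outside of two disjoint boxes gives $\langle s_xs_y\rangle_{\beta_c}\lesssim\pi_{\beta_c}(|x-y|/3)^2\lesssim g(|x-y|)$. So $\langle\bar s^2\rangle_{\beta_c}\lesssim g(n)$, and (c) follows from (2). ∎

**Lemma 8.** For each $c_0>0$ there is a $K_1$ with the following property. Let $\rho=K_1n\le\ell(t)/2$. Let a finite ferromagnet contain $\Lambda_{2\rho}$, whose sites have only nearest-neighbour couplings, of size at most $\beta_c+\varepsilon t$. Suppose $G\ge c_0g(\rho)$ on $S\times S$, where $S=\{|x|=\rho\}$. Contract $\Lambda_n$ to a vertex $o$. Then
$$G^o(u,o)\lesssim g(\rho)^{-1/2}\max_SG(u,\cdot)\qquad\text{for }u\notin\Lambda_{2\rho}.$$

*Proof.* Suppose $o$ is connected to $x\in S$. Then $x$ is connected to distance $\rho/3$, and all annuli of aspect ratio $K_0$ between $\Lambda_n$ and $\Lambda_{\rho/2}$ are crossed. By Proposition 7, $G^o(o,x)\le\zeta\sqrt{g(\rho)}$, where $\zeta\to0$ as $K_1\to\infty$.

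Lemma 3 and (5) now give
$$G^o(u,o)\le\frac{2\zeta}{c_0\sqrt{g(\rho)}}\Big(\max_SG(u,\cdot)+\zeta\sqrt{g(\rho)}\,G^o(u,o)\Big).$$
Choose $K_1$ so that $4\zeta^2\le c_0$. ∎

## 5 Upper Bound on the Interface Tension

We prove Theorem 1. Consider the cylinder at $\beta_c+t$, and let $\mathcal E$ be the set of edges meeting the slab $|x_3|\le W$.

To bound $F_{\mathcal E}$, cover the plane $x_3=0$, except a strip of width $2W$ along the side, by $O(L^2/W^2)$ boxes $\Lambda_{W/K_0}(z)$. Require that none of them is connected to the outside of its box $\Lambda_W(z)$. Each such event has probability at least $\frac12$. In the strip, require the $O(LW)$ edges between the layers $-1$ and $0$ to be closed.

These events are decreasing, and together they imply $D$. By FKG, $F_{\mathcal E}\lesssim L^2/W^2+LW$. Away from the boundary, $\langle s_e\rangle^{++}$ tends to $U(\beta_c+t)$. Thus (8) gives
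$$\sigma(\beta_c+t)\lesssim W^{-2}+Wf_s(t).$$
The choice $W=\ell(t)$ proves the first inequality.

It remains to bound $f_s$. Let $R$ be the largest integer with $tR^3g(R)\le c$, for a small constant $c$. Let $G$ be the free critical two-point matrix of $\Lambda_R$, and $A$ the adjacency matrix. Then $tGA$ has norm at most $\frac12$ on $l^2$ and on $l^\infty$.

Let $G_\lambda$ be the free two-point matrix at coupling $\lambda$. Let $\mathbf m_\lambda$ be the vector of plus magnetizations, with the boundary couplings held at $\beta_c+t$. The Lebowitz and GHS inequalities give, entrywise,
$$\partial_\lambda G_\lambda\le G_\lambda AG_\lambda,\qquad \partial_\lambda\mathbf m_\lambda\le G_\lambda A\,\mathbf m_\lambda .$$
Hence, for $\lambda\le\beta_c+t$,
$$G_\lambda\le(1-tGA)^{-1}G,\qquad \mathbf m_\lambda\le(1-tGA)^{-1}\mathbf m_{\beta_c}.$$

By (3), $\mathbf m_{\beta_c}(y)\lesssim\sqrt{g(d)}$ at distance $d$ from the boundary. By (2), $G(x,\cdot)$ sums to $O(R^2g(R))$ over any coordinate plane, and $\sum_{d\le R}\sqrt{g(d)}\lesssim R\sqrt{g(R)}$. So $\|tGA\,\mathbf m_{\beta_c}\|_\infty\lesssim\sqrt{g(R)}$. It follows that $\mathbf m_{\beta_c+t}\lesssim\sqrt{g(R)}$ near the origin.

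By the bubble bound, the columns of $G_\lambda$ have squared $l^2$ norm $O(R^3g(R)^2)$. So the free energy density $G_\lambda(0,\mathbf e_1)$ changes by $O(tR^3g(R)^2)=O(g(R))$ between $\lambda=\beta_c-t$ and $\lambda=\beta_c+t$.

We now compare plus and free boundary conditions by (4), as in [16]. This gives $\Delta(t)\lesssim g(R)$, hence $f_s(t)\lesssim R^{-3}$. Since $g(R)\lesssim1/R$, we have $R\gtrsim t^{-1/2}$. If $\eta$ exists, then $R=t^{-1/(2-\eta)+o(1)}$. ∎

## 6 Lower Bound on the Interface Energy

In Sections 6.1 and 6.3, $\ell=\ell(t)$, and we consider a pinned system at $\beta\in[\beta_c,\beta_c+\varepsilon t]$. The gain from deleting a block is measured by
$$\kappa_x(n)=\frac{\phi(D\mid E_n(x)\text{ closed})}{\phi(D)}-1\ \ge0 .$$
It increases with $n$, and it is at most $e^F-1$.

### 6.1 Deleting a Block

**Lemma 9.** There is a constant $K$ such that the following holds whenever $Kn\le\ell/2$ and $\Lambda_\ell(x)$ is unpinned:

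- (a) $\delta(s_xs_{x+n\mathbf e_3})\lesssim g(n)\,\kappa_x(Kn)$;
- (b) given any states of the edges inside $\Lambda_n(x)$, the probability of $D$ is at least $(1-C\kappa_x(Kn))\,\phi(D)$.

*Proof.* Take $x=0$ and $N=Kn$. For a partition $\xi$ of the outer endpoints of $E_N$, let $\langle\cdot\rangle^\xi$ be the Ising model on $E_N$ with each class contracted to a vertex. We use two observables:
$$X_1=s_0s_{n\mathbf e_3}/g(n),\qquad X_2=1[s\text{ is constant on }\Lambda_n]/P .$$
Here $P$ is the probability of that event under the wired partition.

*Step 1.* We claim that, for both observables, all $\xi$ and all classes $u,v$,
$$0\le\langle X\rangle^\xi\le C,\qquad\langle Xs_us_v\rangle^\xi\le C\langle s_us_v\rangle^\xi. \tag{9}$$

Let $\rho=K_1n$, with $N/\rho$ a large constant. For $y,z\in\Lambda_{2\rho}$, (4) and Proposition 7(c) give
$$g(\rho)\lesssim g(12\rho)-\pi_{\beta_c}(N/2)^2\le G(y,z)\lesssim g(|y-z|).$$
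The constant on the left does not depend on $K_1$. So Lemmas 4 and 8 apply.

For $X_1$, (9) follows from Lebowitz's four-point inequality and Lemma 4.

For $X_2$, note that $\langle X_2\rangle^\xi$ is proportional to the probability that all edges inside $\Lambda_n$ are open. By Lemma 6 it lies in $[\frac12,1]$. Also $\langle X_2s_us_v\rangle^\xi=\langle X_2\rangle^\xi G^o(u,v)$. By (5) and Lemmas 8 and 4, $G^o(u,v)\lesssim G(u,v)$. This proves (9).

*Step 2.* Put $Y=1-X/(2C)$. Define
$$z(\xi)=\sum_{s\text{ on }\Lambda_N}Y\exp\Big(\beta\sum_{E_N}s_e\Big),$$
averaged over independent uniform signs of the classes. Merging two classes $u,v$ inserts a factor $1+s_us_v$. By (9), $z$ is therefore positive and increasing in $\xi$.

Expand the edges outside $E_N$ in the FK representation, and let $\phi_0=\phi(\cdot\mid E_N\text{ closed})$. A configuration induces a partition $\xi$ when $a$ and $b$ are kept distinct, and a partition $\xi'$ when they are identified. With a common constant $\mathcal N$,
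$$Z^{++}\langle Y\rangle^{++}=\mathcal N\phi_0\big[z(\xi')\big],\qquad Z^{+-}\langle Y\rangle^{+-}=\mathcal N\phi_0\big[1_D\,(2z(\xi)-z(\xi'))\big].$$

Since $z(\xi)\le z(\xi')$, FKG bounds the second expression by $\phi_0(D)$ times the first. Hence
$$\langle Y\rangle^{+-}\le(1+\kappa_0(N))\langle Y\rangle^{++},\qquad\text{so}\qquad\delta(X)\lesssim\kappa_0(N).$$

For $X_1$ this is (a). For $X_2$, the ratio $\langle X_2\rangle^{+-}/\langle X_2\rangle^{++}$ equals the probability of $D$ with $\Lambda_n$ contracted, divided by $\phi(D)$. Since $\langle X_2\rangle^{++}\ge\frac12$, this gives (b). ∎

We shall use the following observation three times. Let an event $A$ be determined by the open cluster of a set containing $\Lambda_n(x)$. Suppose that on $A$ this cluster contains no pinned site. Given the cluster, the remaining edges have free boundary conditions along it. Hence, for any FK measure $\phi'$ with couplings at most $\beta$,
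$$\phi'(D\mid A)\ge(1+\kappa_x(n))\,\phi(D). \tag{10}$$

**Lemma 10.** Let $\Lambda_\ell(x)$ be unpinned, $n\ge K_0$, and $(K_0+3K)n\le\ell/2$. Then:

- (a) $\kappa_x(n)\lesssim\delta(E_{K_0n}(x))$;
- (b) $\kappa_x(3Kn)\le2^{|\mathcal Y|}\sum_{y\in x+\mathcal Y}\kappa_y(n)$, for a set $\mathcal Y\subset\Lambda_{3Kn}$ whose size is bounded in terms of $K$ and $K_0$.

*Proof.* (a) Let $A$ be the event that $\Lambda_n(x)$ is not connected to the outside of $\Lambda_{K_0n}(x)$. By (10) and Proposition 7(a),
$${\rm Cov}(1_A,1_D)\ge\tfrac12\kappa_x(n)\phi(D).$$
The function $1_A+\sum_{e\in E_{K_0n}(x)}\omega_e$ is increasing. Now use FKG and (1).

(b) Cover $\Lambda_{3Kn}(x)$ by boxes $\Lambda_{n/K_0}(y)$, $y\in x+\mathcal Y$. Let $A_y$ be the event that the box at $y$ is not connected to the outside of $\Lambda_n(y)$, and put $A=\bigcap_yA_y$. By FKG, $\phi(A)\ge2^{-|\mathcal Y|}$.

The function $\sum_y1_{A_y}-1_A$ is decreasing. Hence, by (10) and FKG,
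$$\phi(A)\,\kappa_x(3Kn)\,\phi(D)\le{\rm Cov}(1_A,1_D)\le\sum_y{\rm Cov}(1_{A_y},1_D)\le\phi(D)\sum_y\kappa_y(n).$$
The last step uses that $A_y$ depends only on $E_n(y)$. ∎

### 6.2 The High-Temperature Side

The first statement below is a version of Josephson's inequality; compare [17].

**Lemma 11.** We have $\xi_+(\tau)\gtrsim\ell(\tau)$. Under (H), $F_{\beta_c-\tau}(N,2N)\to0$ as $N/\ell(\tau)\to\infty$, uniformly in small $\tau$.

*Proof.* Put $\lambda=\beta_c-\tau$. We first show that, for suitable constants $c_0,c_1>0$,
$$G_\lambda(y)\ge2c_0\,g(\rho)\qquad\text{for }|y|\le2\rho,\ \ \rho\le c_1\ell(\tau). \tag{11}$$

Obtain $\mu'$ from $\mu_c$ by lowering the couplings on $E_N$ to $\lambda$. The symmetrized relative entropy of the two measures is at most $|E_N|f_s(\tau)$. So their total variation distance is small when $N/\ell(\tau)$ is small.

Let $\bar s$ be the average spin on $\Lambda_n$, where $n\le N/2$. We have $\mu_c(\bar s^2)\asymp g(n)$ and $\mu_c(\bar s^4)\le3\mu_c(\bar s^2)^2$. The Paley–Zygmund inequality then gives $\mu'(\bar s^2)\gtrsim g(n)$.

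By (4), $\mu'(s_xs_y)\le G_\lambda(x-y)+\pi_{\beta_c}(N/2)^2$ on $\Lambda_n$. Taking $N/n$ to be a large constant, we get $\sum_{\Lambda_{2n}}G_\lambda\gtrsim n^3g(n)$. The sites of $\Lambda_{\zeta n}$ contribute only $O(\zeta^{3/2}n^3g(n))$. So for a small fixed $\zeta$, some $x$ with $|x|>\zeta n$ has $G_\lambda(x)\gtrsim g(n)$. MMS gives (11), with $\rho=\zeta n/6$.

Fix $\rho=c_1\ell(\tau)$, with $c_1\le\frac12$. The spectral representation [13, Section 5] gives
$$G_\lambda((\rho+k)\mathbf e_1)\le e^{-k/\xi_+}G_\lambda(\rho\mathbf e_1)\le e^{-k/\xi_+}g(\rho).$$
Taking $k=\rho$ and comparing with (11) proves $\xi_+\gtrsim\ell(\tau)$.

Now assume (H). Let $n=\rho/K_1$ and $|z|>5\rho$. In a large free box at coupling $\lambda$, contract $\Lambda_n$ and $\Lambda_n(z)$. By (11), Lemma 8 applies to each of them in turn. The probability that the two boxes are connected is therefore at most
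$$C\,g(\rho)^{-1}\max_{|x|=|y-z|=\rho}G_\lambda(x-y)\lesssim e^{-c|z|/\ell(\tau)} .$$

By a union bound, the annulus $(k,2k)$ is crossed in infinite volume with probability $O((k/\ell(\tau))^6e^{-ck/\ell(\tau)})$. Lemma 6, used at $\beta_c$, extends this to arbitrary boundary conditions outside $\Lambda_{3K_0k}$.

Finally take $k=N/(10K_0)$. A crossing of the annulus $(N,2N)$ contains a crossing of one of boundedly many translates of $(k,2k)$, centred on $\{|y|=3N/2\}$. ∎

### 6.3 Changing the Temperature of a Block

From now on we assume (H), and constants may depend on it. Fix $n=c_2\ell$, with $c_2$ so small that $(K_0+3K)n\le\ell/2$. Call $x$ *admissible* if $\Lambda_{2\ell}(x)$ is unpinned.

**Proposition 12.** For every admissible $x$,
$$\kappa_x(n)\le Ct\,\delta(E_{2n}(x))+\frac1{2|\mathcal Y|}\sum_{y\in x+\mathcal Y}\kappa_y(n).$$

*Proof.* Let $B$ be a large constant, and choose $\tau$ with $\ell(\tau)=n/B$. Then $t\le\tau\le(B/c_2)^3t$.

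Obtain $\phi'$ from $\phi$ by lowering the couplings on $E_{2n}(x)$ to $\beta_c-\tau$. Let $|\omega|$ be the number of open edges in this set. The density $T=d\phi'/d\phi$ is proportional to $e^{-\theta|\omega|}$, with $\theta\asymp\tau$.

We bound the edge densities under $\phi$ from above by Proposition 7(b) at scale $\ell$. Those under $\phi'$ are bounded from below by Griffiths' inequality. This gives
$$\phi'(\ln T)\le\theta\big(\phi(|\omega|)-\phi'(|\omega|)\big)\lesssim\tau n^3\Delta(\tau)=B^3 .$$
The negative part of $\ln T$ has $\phi'$-mean at most $1$. Hence $\phi'(T>M)\lesssim B^3/\ln M$.

Let $\psi$ be the conditional probability of $D$ given the edges of $E_{2n}(x)$, divided by $\phi(D)$. It is decreasing and has mean $1$. With $\kappa^*=\kappa_x(3Kn)$, Lemma 9(b) gives
$$-C\kappa^*\le\psi-1\le\kappa^* .$$

Let $A$ be the event that $\Lambda_n(x)$ is not connected to the outside of $\Lambda_{2n}(x)$. Put $\zeta=\phi'(A^c)$. By Lemma 11, $\zeta\to0$ as $B\to\infty$. By (10),
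$$\phi\big(T(\psi-1)\big)\ge(1-\zeta)\,\kappa_x(n)-C\zeta\kappa^* .$$

For an upper bound, write $T=\min(T,M)+(T-M)_+$. The function $\min(T,M)+M\theta|\omega|$ is increasing. So FKG and (1) give
$$\phi\big(T(\psi-1)\big)\le M\theta\,\delta(E_{2n}(x))+\phi'(T>M)\,\kappa^* .$$

Combine the two bounds, and estimate $\kappa^*$ by Lemma 10(b). The size of $\mathcal Y$ does not depend on $B$ or $M$. Choose first $B$ and then $M$ large. ∎

We now sum this inequality. Let $\Omega$ be a set of admissible sites, and put $w(x)=(2/3)^{{\rm dist}(x,\Omega)/\ell}$. Let $\Gamma$ be the set of non-admissible sites within distance $\ell$ of an admissible one.

For $y\in x+\mathcal Y$ we have $w(x)\le\frac32w(y)$. Multiply Proposition 12 by $w(x)$ and sum over admissible $x$. The last term has total coefficient at most $\frac34$, and its admissible part can be absorbed on the left. Thus
$$\sum_{x\in\Omega}\kappa_x(n)\lesssim\ell^3tF'+\sum_{y\in\Gamma}w(y)\kappa_y(n).$$

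Sites $y\in\Gamma$ with $w(y)\le t$ contribute $O(\ell^3tF')$, by Lemma 10(a). Put $k=n/K\asymp\ell$. Lemma 9(a) and (6) then give our block version of the Lebowitz–Pfister inequality:

$$\frac{m^2}{g(\ell)}\sum_{x\in\Omega}|q(x)-q(x+k\mathbf e_3)|\lesssim\ell^3\,tF'+\sum_{y\in\Gamma:\ w(y)>t}\kappa_y(n). \tag{12}$$

## 7 The Universal Amplitude Ratios

We prove Theorem 2 by applying (12) twice.

**The magnetization.** We claim that
$$m(\beta)^2\gtrsim g(\ell)\qquad\text{for }\beta\ge\beta_c+\varepsilon t/2. \tag{13}$$

Use the pinned system with $b=\{0\}$. Its free energy is $F_M=2\,{\rm artanh}\,\pi_\beta(M)$, which tends to $F_\infty=2\,{\rm artanh}\,m$. As $M\to\infty$,
$$1-q(x)\to\frac{2\,(G_\beta(x)-m^2)}{(1-m)(m+G_\beta(x))}.$$
This limit tends to $0$ as $|x|\to\infty$. It is at least $m$ when $G_\beta(x)\ge2m^2$.

Suppose that $0<m^2\le c_3g(\ell)$, with $c_3$ small. Let $R$ be the largest integer with $g(4R)\ge2m^2$. By (2),
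$$R/\ell\gtrsim(g(\ell)/m^2)^{2/3},$$
and in particular $R\ge3\ell$. Take
$$\Omega=\{|x_1|,|x_2|\le R/2,\ R\le x_3\le R'\}.$$

The sum on the left of (12) telescopes along at least $kR^2$ vertical chains. Each chain starts at a site with $G_\beta\ge g(4R)\ge2m^2$. For large $M$, the last sum in (12) contains only $O(\ell^3)$ sites near the origin, and each has $\kappa_y\le e^{F_M}-1\lesssim m$.

Let $M\to\infty$ and then $R'\to\infty$. We obtain
$$\liminf_M\,tF_M'+Cm\gtrsim\frac{R^2}{\ell^2}\,\frac{m^3}{g(\ell)}\gtrsim m\Big(\frac{g(\ell)}{m^2}\Big)^{1/3}.$$
For small $c_3$ the term $Cm$ is absorbed. By Fatou's lemma, the increasing function $F_\infty\asymp m$ satisfies
$$t\,(F_\infty^{2/3})'\gtrsim g(\ell)^{1/3}$$
almost everywhere, as long as $m^2\le c_3g(\ell)$. Integration from $\beta_c$ proves (13).

**The tension.** Use the cylinder, with $\beta_c+\varepsilon t/2\le\beta\le\beta_c+\varepsilon t$. Let $\Omega$ consist of the sites at distance more than $d=2\ell+3\ell\ln(1/t)$ from the pinned sets. Then the last sum in (12) is empty.

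As $H\to\infty$ at fixed $L$, $q$ tends to $+1$ at the top of $\Omega$. Indeed, with probability tending to one, a full layer of plus spins separates the top from the plane $x_3=0$. By symmetry, $q$ tends to $-1$ at the bottom.

The sum in (12) telescopes along at least $k(L-d)^2$ chains. With (13), we obtain
$$\liminf_H\,tF'\gtrsim(L-d)^2/\ell^2 .$$
Integrate over $\beta$, divide by $(2L+1)^2$, and let $L\to\infty$:
$$\sigma(\beta_c+t)\ge\sigma(\beta_c+\varepsilon t)\gtrsim\ell(t)^{-2}=f_s(t)^{2/3}. \tag{14}$$

By (H) and Lemma 11, $\xi_+(t)\asymp\ell(t)$. Together with Theorem 1, (14) gives $\sigma(\beta_c+t)\,\xi_+(t)^2\asymp1$.

**The ratio $R_-$.** Let $\beta=\beta_c+\varepsilon t$ and $G^T=G_\beta-m^2\ge0$. The second-moment length is given by
$$\xi_{\rm 2nd}^2=\frac{\sum_x\|x\|_2^2\,G^T(x)}{6\sum_xG^T(x)},$$
and both sums converge [18].

By Proposition 7(c), $m^2\lesssim g(\ell)$, and $G^T(x)\lesssim g(|x|)$ for $|x|\le\ell$. Let $r=c\ell$, with $c$ small. By (2),
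$$G^T(x)\ge g(3r)-m^2\gtrsim g(r)\qquad\text{on }\Lambda_r .$$
So $\sum_xG^T(x)\gtrsim r^3g(r)$, while $\Lambda_{\zeta r}$ contributes only $O(\zeta^{3/2}r^3g(r))$. For a small fixed $\zeta$, half of the sum therefore comes from $|x|>\zeta r$.

Hence $\xi_{\rm 2nd}(\beta)\gtrsim\ell(t)$, and (14) gives $\sigma(\beta)\,\xi_{\rm 2nd}(\beta)^2\gtrsim1$. Every $\beta$ slightly above $\beta_c$ has the form $\beta_c+\varepsilon t$. ∎

The table compares these results with the earlier rigorous bounds, with $t=\beta-\beta_c$.

| Source | Bound | Hypothesis |
|---|---|---|
| Bricmont, Lebowitz and Pfister [4] | $\sigma\le2\beta m^2$ | none |
| Lebowitz and Pfister [5] | $d\sigma/d\beta\ge2m^2$, so $\sigma\gtrsim t^2$ | none |
| [4] combined with [7] | $\sigma\lesssim t^{1/2}$ | none |
| this work | $\sigma\lesssim f_s^{2/3}\lesssim t$ | none |
| this work | $\sigma\asymp f_s^{2/3}\asymp\xi_+^{-2}$ and $\sigma\xi_{\rm 2nd}^2\gtrsim1$ | (H) |

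## Summary

Starting from the critical estimates of [7, 10], we have proved $\sigma\lesssim f_s^{2/3}\lesssim t$ for the 3D Ising model. In terms of exponents, this is $\mu\ge\frac23(2-\alpha)$ for $\alpha\ge0$, and $\mu\ge1$. Under bulk hyperscaling (H), Widom's law $\mu=2\nu$ holds up to constant factors, and $R_-$ cannot vanish.

The lower bounds remain conditional on (H). We do not prove that the amplitude ratios converge, nor that $\sigma\xi_{\rm 2nd}^2$ is bounded above, and we give no new numerical values for them.
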